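\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\ac{{\overline{\rm ac}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{Failure of rationality for exponential sums over local fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$, we will give a polynomial in $\ZZ[x,y]$, with isolated critical points modulo $p$, whose exponential sums over the rings $\FF_p[t]/(t^m)$ have a generating series that is not rational. In particular, Igusa's asymptotic expansion fails in every positive characteristic. We will also show that the vanishing of such sums in several parameters is undecidable, and that for homogeneous polynomials the rationality question is equivalent to the one for Poincar\'e series.
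\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and let $f\in\ZZ[x_1,\ldots,x_n]$. In \cite{Igusa}, Igusa studied how the exponential sum
\[
\frac{1}{p^{mn}}\sum_{\overline{x}\in(\ZZ/p^m\ZZ)^n}\exp\Big(\frac{2\pi i f(x)}{p^m}\Big)
\]
depends on $m$. If $f$ has no critical value other than $0$ on $\ZZ_p^n$, he proved that, for large $m$, it is a finite linear combination of functions $m^{\beta}\lambda^m$, with $\beta\in\NN$ and $\lambda\in\CC$ (see also \cite{Denef}, Corollary 1.4.5). Equivalently, the generating series of these sums is a rational function.

These sums have an analogue in characteristic $p$. Let $q$ be a power of $p$ and put $\chi(c)=\exp(2\pi i\Tr_{\FF_q/\FF_p}(c)/p)$, for $c\in\FF_q$. For a Laurent series $z=\sum z_it^i$ over $\FF_q$ we put $\Psi(z)=\chi(z_{-1})$. We consider the global sum
\[
E_{m,q}(f):=\frac{1}{q^{mn}}\sum_{\overline{x}\in(\FF_q[t]/(t^m))^n}\Psi\Big(\frac{f(x)}{t^m}\Big)
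\]
and the local sum
\[
E^0_{m,q}(f):=\frac{1}{q^{mn}}\sum_{\overline{x}\in((t)/(t^m))^n}\Psi\Big(\frac{f(x)}{t^m}\Big).
\]
When $p$ is large with respect to $f$, the $p$-adic theory carries over to these sums, by the work of Cluckers and Loeser \cite{CL}. In arbitrary characteristic, Z\'u\~niga-Galindo \cite{ZG} treated polynomials that are non-degenerate for their Newton polyhedron. In his survey \cite{Cluckers} (see Theorem 1.4 and the discussion after Theorem 3.7), Cluckers describes rationality in small characteristic as wide open. We formulate the problem as follows.

\begin{question}\label{question}
Are the series $\sum_{m\geq1}E_{m,q}(f)T^m$ and $\sum_{m\geq1}E^0_{m,q}(f)T^m$ rational, for every $f\in\ZZ[x_1,\ldots,x_n]$ and every prime power $q$?
\end{question}

We will show that the answer is negative in every characteristic, already for two variables. Our first main theorem is the following.

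\begin{maintheorem}\label{main1}
Let $p$ be a prime. Put $a=2p+1$, $P=p^3$, $N=4P-a$ and
\[
f(x,y)=y^a(x^P+x^{P+1})-y^{ap}+x^N+y^N.
\]
Then $f$ has only finitely many critical points over $\overline{\FF}_p$. Let $q$ be any power of $p$, and let $(e_m)_{m\geq1}$ be one of the sequences $(E_{m,q}(f))_m$ and $(E^0_{m,q}(f))_m$. Then the following holds:
\begin{enumerate}
\item the sequence $|e_m|^{1/m}$ has infinitely many limit points;
\item the series $\sum e_mT^m$ has no meromorphic continuation to $\CC$, and it satisfies no non-trivial linear differential equation over $\CC(T)$.
\end{enumerate}
In particular, this series is neither rational nor algebraic.
\end{maintheorem}

For several polynomials $f_1,\ldots,f_r$ and a tuple $\mathbf{m}=(m_1,\ldots,m_r)$ of positive integers, the corresponding normalised sum is
\[
E_{\mathbf{m},q}(f_1,\ldots,f_r):=\int_{\FF_q[[t]]^n}\Psi\Big(\frac{f_1(x)}{t^{m_1}}+\cdots+\frac{f_r(x)}{t^{m_r}}\Big)|dx|.
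\]
Here the dependence on $\mathbf{m}$ can be much more complicated.

\begin{maintheorem}\label{main2}
Let $p$ be a prime and let $W\subset\NN$ be a recursively enumerable set. Then there exist polynomials $f_1,\ldots,f_r$ over $\ZZ$, with $r\geq3$, such that for all powers $q$ of $p$, we have
\[
W=\{w\in\NN\mid E_{\mathbf{m},q}(f_1,\ldots,f_r)\neq0\text{ for some }\mathbf{m}=(1,2,w+1,m_4,\ldots,m_r)\}.
\]
In particular, there is no algorithm that decides whether all sums in such a family vanish.
\end{maintheorem}

We do not settle the related problem of the rationality of Poincar\'e series in characteristic $p$. By this we mean the following statement, which remains open.
\begin{itemize}
\item[$(\mathrm{P}_q)$] For all $g_1,\ldots,g_s\in\FF_q[[t]][x_1,\ldots,x_n]$, the series
\[
\sum_{m\geq1}\vol\{x\in\FF_q[[t]]^n\mid g_1(x)\equiv\cdots\equiv g_s(x)\equiv0\bmod t^m\}\,T^m
\]
is rational.
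\end{itemize}
We will show that this statement is equivalent to the homogeneous case of the rationality question for exponential sums, including the degrees divisible by $p$.

\begin{thm}\label{positive}
Let $q$ be a power of $p$.
\begin{enumerate}
\item The statement $(\mathrm{P}_q)$ holds if and only if $\sum_mE_{m,q}(f)T^m$ is rational for every homogeneous polynomial $f$ of positive degree over $\FF_q[[t]]$.
\item If $(\mathrm{P}_q)$ holds, then $\sum_{m\not\equiv1\bmod p}E_{m,q}(f)T^m$ is rational for every polynomial $f$ over $\FF_q$.
\end{enumerate}
\end{thm}

\begin{remark}
In the Main Theorem \ref{main1}, the origin is the only critical point of $f$ in $(t\FF_q[[t]])^2$. Moreover, every critical value $c$ of $f$ on $\FF_q[[t]]^2$ lies in $\FF_q$, so $\Psi(c/t^m)=1$ for $m\geq2$. Hence the failure of rationality is not caused by the critical values. Neither is it caused by a lack of resolution of singularities, which is available for plane curves.
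\end{remark}

The proof of the Main Theorem \ref{main1} rests on two facts. When $p$ divides $m-1$, the term $y^{ap}$ has the same effect on the sum as a term $t^Uy^a$, with $U$ proportional to $m-1$. Next, the precision to which $x^P+x^{P+1}=t^U$ can be solved in $t\FF_q[[t]]$ depends on the exact power of $P$ dividing $U$. The second fact is a variant of the classical example $\sum_i t^{-1/p^i}$ of Abhyankar \cite{Abh}. Becker, Denef and Lipshitz \cite{BDL} and Pheidas \cite{Pheidas} used the same phenomenon to show that $\FF_p[[t]]$ with a cross section is undecidable, and our proof of the Main Theorem \ref{main2} transports the coding of Pheidas to exponential sums. For Theorem \ref{positive} we will use an additive polynomial that was studied by Kuhlmann in \cite{Kuhlmann}. We will also vary the uniformiser, as Chambille and Nguyen do for large $p$ in Section 3 of \cite{CN}.

Section \ref{sec:prelim} contains the notation and two lemmas. We will prove the Main Theorem \ref{main1} in Section \ref{sec:main1} and the Main Theorem \ref{main2} in Section \ref{sec:main2}. Finally, in Section \ref{sec:positive}, we will compare exponential sums with Poincar\'e series.

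\section{Exponential sums and wild ramification}\label{sec:prelim}

\subsection{Exponential sums as integrals}
We write $K=\FF_q((t))$ and $\cO=\FF_q[[t]]$. For $z\in K^\times$, we denote by $\ord z$ its valuation and by $\ac(z)\in\FF_q^\times$ its first non-zero coefficient. The Haar measure on $\cO^n$ has total volume $1$, and $\NN$ contains $0$.

It will be convenient to shift the index by one. We put $\psi(z):=\chi(z_0)$, where $z_0$ is the constant coefficient of $z$, and, for $m\geq0$,
\[
S_m(f):=\int_{\cO^n}\psi(t^{-m}f(x))|dx|,\qquad S^0_m(f):=\int_{(t\cO)^n}\psi(t^{-m}f(x))|dx|.
\]
Thus $S_m(f)=E_{m+1,q}(f)$ and $S^0_m(f)=E^0_{m+1,q}(f)$. The character $\psi$ is trivial on $t\cO$ and non-trivial on $\cO$, hence
\begin{equation}\label{eq:orth}
\int_{\cO}\psi(zh)|dh|=\begin{cases}1&\text{if }\ord z\geq1,\\0&\text{otherwise.}\end{cases}
\end{equation}
Since the trace is invariant under Frobenius, we also have
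\begin{equation}\label{eq:frob}
\psi(z^p)=\psi(z),\qquad\text{for all }z\in K.
\end{equation}
We will need the following standard form of the stationary phase principle.

\begin{lem}\label{stat}
Let $g\in\cO[y]$ and let $c\in K$, with $\ord c=-s<0$. Then
\[
\Big|\int_{\cO^\times}\psi(cg(y))|dy|\Big|\leq\vol\{y\in\cO^\times\mid\ord g'(y)\geq s/2\}.
\]
In particular, the integral is zero if $g'(y)$ is a unit for all $y\in\cO^\times$.
\end{lem}

\begin{proof}
Put $r=\lfloor s/2\rfloor+1$. Since $2r>s$, we have, for $h\in\cO$,
\[
\psi(cg(y+t^rh))=\psi(cg(y))\,\psi(ct^rg'(y)h).
\]
We substitute $y+t^rh$ for $y$ and average over $h$. By \eqref{eq:orth}, only those $y$ remain for which $\ord g'(y)\geq s-r+1=\lceil s/2\rceil$.
\end{proof}

\subsection{A wildly ramified equation}
In this subsection $P>1$ is an arbitrary power of $p$, and $A(x):=x^P+x^{P+1}$.

\begin{lem}\label{wild}
Let $U\geq1$ be an integer, let $k$ be the largest integer such that $P^k$ divides $U$, and put
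\[
\kappa:=U(1+P^{-1}+\cdots+P^{-k}).
\]
Then $\kappa$ is an integer, not divisible by $P$. Furthermore, there exists $\xi\in t\cO$, with $\ord\xi\geq U/P$, such that for all $h\in t\cO$, we have
\[
\ord\big(A(\xi+h)-t^U\big)=\min\{P\ord h,\kappa\}.
\]
If $P\ord h<\kappa$, then $\ac(A(\xi+h)-t^U)=\ac(h)^P$.
\end{lem}

\begin{proof}
The first statement holds because $\kappa\equiv U/P^k\bmod P$. Put $d_0=0$ and $d_i=U(P^{-1}+\cdots+P^{-i})$, for $1\leq i\leq k$. These are integers, and they satisfy
\[
Pd_i=U+d_{i-1}\qquad\text{and}\qquad d_k<\frac{U}{P-1}\leq\frac{2U}{P}.
\]
We take
\[
\xi=\sum_{i=1}^k(-1)^{i-1}t^{d_i}\qquad\text{and}\qquad\delta=(-1)^{k-1}t^{d_k},
\]
so that $\xi=0$ and $\delta=-1$ when $k=0$. Then $\ord\xi\geq U/P$ and $\xi^P=t^U(1-\xi+\delta)$. Hence
\[
A(\xi)-t^U=t^U\big(\delta(1+\xi)-\xi^2\big).
\]
Since $\ord\xi^2\geq2U/P>d_k$, this element has valuation $U+d_k=\kappa$.

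Now let $h\neq0$ have valuation $j\geq1$. We have
\[
A(\xi+h)-t^U=\big(A(\xi)-t^U\big)+h^P(1+\xi+h)+\xi^Ph.
\]
The first two terms have the distinct valuations $\kappa$ and $Pj$, and the third has valuation at least $U+j$. If $j>d_k$, then $U+j>\kappa$. If $j\leq d_k$, then $(P-1)j<U$, so $U+j>Pj$. In both cases the third term does not affect the leading term, and the lemma follows.
\end{proof}

\begin{remark}
This lemma already gives a simple example, with non-isolated critical points. Take $P=p$ and $g=yzA(x)-y^pz^p$. Let $m$ be a positive multiple of $p$, let $m^*$ be its largest divisor prime to $p$, and put $U=m-m/p$. Then $\kappa=m-m^*$. By \eqref{eq:frob} and \eqref{eq:orth},
\[
S^0_m(g)=q^{-m-1}\int_{t\cO}q^{\ord(A(x)-t^U)}|dx|.
\]
By Lemma \ref{wild}, this lies between two positive constant multiples of $q^{-m/p-(1-1/p)m^*}$.
\end{remark}

\section{Proof of the Main Theorem \ref{main1}}\label{sec:main1}

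In this section $a$, $P$, $N$ and $f$ are as in the Main Theorem \ref{main1}. All implied constants depend only on $q$. For $k\in\NN$, we put
\[
\gamma_k:=\Big(1-\frac1p\Big)\sum_{i=0}^kP^{-i}\qquad\text{and}\qquad\sigma_k:=\frac1a-\Big(\frac1a-\frac1P\Big)\gamma_k.
\]
The $\gamma_k$ are at least $\frac12$ and increase strictly to $\gamma:=p^2/(p^2+p+1)$. We will use the following properties of our parameters:
\begin{equation}\label{eq:param}
5\leq a<P,\qquad N>2P,\qquad N(1-\gamma)>a,\qquad p\nmid aN(2P-a).
\end{equation}
The third one holds because $1-\gamma>1/(p+1)$ and $N>(p+1)a$. Since $a<P$, the $\sigma_k$ decrease strictly to a limit $\sigma$.

Let $m$ be a positive multiple of $p$ and put $U=m-m/p$. Let $k=k(m)$, $\kappa$ and $\xi$ be as in Lemma \ref{wild}. Thus $P^k$ is the largest power of $P$ dividing $m/p$, and $\kappa=\gamma_km$. Notice that
\begin{equation}\label{eq:size}
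q^{-\sigma_km}=q^{-\kappa/P}q^{-(m-\kappa)/a}=q^{-m/a}q^{(P/a-1)\kappa/P}.
\end{equation}
By \eqref{eq:frob}, we have $\psi(t^{-m}y^{ap})=\psi(t^{-m}t^Uy^a)$. Therefore
\[
S_m(f)=\int_{\cO}\psi(t^{-m}x^N)\,J\big(A(x)-t^U\big)|dx|,
\]
where
\[
J(b):=\int_{\cO}\psi\big(t^{-m}(by^a+y^N)\big)|dy|.
\]
We split the integral over $x$ into three parts,
\[
S_m(f)=\Sigma_1+\Sigma_2+\Sigma_3,
\]
taken over the sets where $\ord x=0$, where $1\leq\ord x\leq m/N$, and where $\ord x>m/N$. We will first evaluate $J(b)$. Then we will show that $\Sigma_1$ and $\Sigma_2$ are negligible, and we will determine the size of $\Sigma_3$.

\begin{lem}\label{inner}
There exists $\varepsilon>0$, depending only on $p$, with the following property. Let $b\in\cO$, with $\beta:=\ord b\leq\gamma m$, and put $w=(m-\beta)/a$. Then
\[
J(b)=I(b)+O(q^{-w-\varepsilon m}),
\]
where
\[
I(b):=\begin{cases}q^{-\lceil w\rceil}&\text{if }w\notin\ZZ,\\ q^{-w-1}\sum_{c\in\FF_q}\chi(\ac(b)c^a)&\text{if }w\in\ZZ.\end{cases}
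\]
In particular, $J(b)=O(q^{-w})$. If $\beta>0$, then the integral defining $J(b)$ does not change when it is restricted to $t\cO$.
\end{lem}

\begin{proof}
By \eqref{eq:param}, we have $Nw\geq N(1-\gamma)m/a>m$. Hence, on the ball $\ord y\geq w$, the integrand equals $\psi(t^{-m}by^a)$. This is $1$ if $\ord y>w$, and it is $\chi(\ac(b)\ac(y)^a)$ if $\ord y=w$. So this ball contributes exactly $I(b)$.

Now we consider the set where $\ord y=i$, for an integer $0\leq i<w$. Its contribution has the form
\[
q^{-i}\int_{\cO^\times}\psi(t^{-s}g(y))|dy|,\qquad g(y)=g_1y^a+g_2y^N,
\]
where $s=m-\min\{\beta+ai,Ni\}>0$ and $g_1,g_2\in\cO$. If $\beta+ai\neq Ni$, then exactly one of $g_1,g_2$ is a unit. Because $p\nmid aN$, the derivative $g'$ is then a unit on $\cO^\times$, and the contribution is zero by Lemma \ref{stat}. Taking $i=0$, we obtain the last statement of the lemma.

The only remaining case is $i=\beta/(N-a)$, where both $g_1$ and $g_2$ are units. Here we have
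\[
i=w-\frac sa\qquad\text{and}\qquad s=m-Ni\geq\varepsilon_0m,
\]
where $\varepsilon_0:=1-\gamma N/(N-a)$ is positive by \eqref{eq:param}. Write $N-a=2N'$, so that $N'=2P-a$ is prime to $p$. For $y\in\cO^\times$, we have $\ord g'(y)=\ord(y^{2N'}-e)$, where $e=-ag_1/(Ng_2)$. If two units $y$ and $y_0$ both satisfy $\ord g'\geq s/2$, then one of $y^{N'}-y_0^{N'}$ and $y^{N'}+y_0^{N'}$ has valuation at least $s/4$. The map $y\mapsto y^{N'}$ is an isometry on each residue class in $\cO^\times$, so the set of such $y$ has volume at most $2N'q^{-s/4}$. By Lemma \ref{stat}, the absolute value of the contribution is at most
\[
2N'q^{-i-s/4}=2N'q^{-w-(1/4-1/a)s}.
\]
Since $a\geq5$, we can take $\varepsilon=(1/4-1/a)\varepsilon_0$.
\end{proof}

For $x\in t\cO$, Lemma \ref{wild} gives $0<\ord(A(x)-t^U)\leq\kappa<\gamma m$. So Lemma \ref{inner} applies to all these $x$, and its last statement shows that
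\[
S^0_m(f)=\Sigma_2+\Sigma_3.
\]
For the first two parts we do not need any cancellation in the variable $x$.

\begin{lem}\label{outer}
There exists $\varepsilon'>0$, depending only on $p$, such that
\[
|\Sigma_1|+|\Sigma_2|=O(q^{-\sigma_km-\varepsilon'm}).
\]
\end{lem}

\begin{proof}
Since $A'(x)=x^P$, the map $A$ is an isometry on each residue class in $\cO^\times$. Hence the set of units $x$ with $\ord(A(x)-t^U)\geq\beta$ has volume $O(q^{-\beta})$. We use Lemma \ref{inner} when this valuation is at most $\gamma m$, and the bound $|J|\leq1$ otherwise. This gives
\[
\Sigma_1=O\Big(\sum_{0\leq\beta\leq\gamma m}q^{-\beta}q^{-(m-\beta)/a}+q^{-\gamma m}\Big)=O(q^{-m/a}).
\]
If $\ord x=j$, with $1\leq j\leq m/N$, then $Pj<m/2\leq U$, and so $\ord(A(x)-t^U)=Pj$. Because $P>a$, we get
\[
\Sigma_2=O\Big(\sum_{1\leq j\leq m/N}q^{-j}q^{-(m-Pj)/a}\Big)=O\big(q^{-m/a}q^{(P/a-1)m/N}\big).
\]
We compare these bounds with \eqref{eq:size}. Since $\kappa/P\geq m/(2P)$, the lemma holds with $\varepsilon'=\big(\frac Pa-1\big)\big(\frac1{2P}-\frac1N\big)$.
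\end{proof}

In the third part the largest contribution comes from the points near $\xi$. A positivity argument will show that it cannot be cancelled.

\begin{lem}\label{mainterm}
We have $\Sigma_3=O(q^{-\sigma_km})$. If $a$ does not divide $m-\kappa$, then
\[
|\Sigma_3|\geq\big(q^{-2}-O(q^{-\varepsilon m})\big)q^{-\sigma_km}.
\]
\end{lem}

\begin{proof}
On the ball $\ord x>m/N$ we have $\psi(t^{-m}x^N)=1$. This ball contains $\xi$, because $\ord\xi\geq U/P\geq m/(2P)$. Writing $x=\xi+h$, we partition it into the sets
\[
B_j:=\{\ord h=j\},\quad\text{for }\frac mN<j<\frac\kappa P,\qquad\text{and}\qquad B:=\Big\{\ord h>\frac\kappa P\Big\}.
\]
By Lemma \ref{wild}, the element $b=A(x)-t^U$ has valuation $Pj$ on $B_j$ and valuation $\kappa$ on $B$. Since $P>a$, it follows from \eqref{eq:size} that
\[
\int_{\ord x>m/N}q^{-(m-\ord b)/a}|dx|=O(q^{-\sigma_km}).
\]
Together with Lemma \ref{inner}, this gives the upper bound, and also the formula
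\[
\Sigma_3=\sum_j\int_{B_j}I(b)|dh|+\int_BI(b)|dh|+O(q^{-\sigma_km-\varepsilon m}).
\]
Each integral over $B_j$ is a non-negative real number. This is clear if $a\nmid m-Pj$. If $a\mid m-Pj$, then the integral is zero, because $\ac(b)=\ac(h)^P$ is uniformly distributed over $\FF_q^\times$ on $B_j$, and
\[
\sum_{e\in\FF_q^\times}\sum_{c\in\FF_q}\chi(ec^a)=(q-1)-(q-1)=0.
\]
Finally, if $a\nmid m-\kappa$, then
\[
\int_BI(b)|dh|=q^{-\lceil\kappa/P\rceil}q^{-\lceil(m-\kappa)/a\rceil}\geq q^{-2}q^{-\sigma_km}.\qedhere
\]
\end{proof}

It remains to check that the condition in Lemma \ref{mainterm} is satisfied for infinitely many values of $k$, and to draw the consequences for the generating series.

\begin{proof}[Proof of the Main Theorem \ref{main1}]
Modulo $p$ we have $a\equiv1$ and $N\equiv-1$, so
\[
\frac{\partial f}{\partial x}=x^P(y^a-x^{N-P-1}),\qquad\frac{\partial f}{\partial y}=y^{a-1}(A(x)-y^{N-a}).
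\]
The only critical point with $xy=0$ is the origin. Any other critical point satisfies $A(x)^a=x^{(N-P-1)(N-a)}$. This equation fails for $x=-1$, so it has finitely many solutions $x$, and each of them allows finitely many $y$. Hence the critical locus is finite.

Let $s_m:=e_{m+1}$, so that $s_m$ is either $S_m(f)$ or $S_m^0(f)$. By the Lemmas \ref{outer} and \ref{mainterm}, there exists a constant $C$, such that for all positive multiples $m$ of $p$, we have
\begin{equation}\label{eq:upper}
|s_m|\leq Cq^{-\sigma_{k(m)}m}.
\end{equation}
If moreover $m$ is large enough and $a\nmid m-\kappa$, then
\begin{equation}\label{eq:lower}
|s_m|\geq\tfrac12q^{-2}q^{-\sigma_{k(m)}m}.
\end{equation}
We fix $k$ and take $m=pP^kl$, with $l\equiv1\bmod ap$. Then $k(m)=k$ and $m-\kappa=lD_k$, where
\[
D_k:=pP^k-(p-1)(1+P+\cdots+P^k).
\]
We have $D_{k+1}=PD_k-(p-1)$ and $a>p-1$, so $a$ cannot divide two consecutive $D_k$. Thus $a\nmid D_k$ for infinitely many $k$. For each of these $k$, the inequalities \eqref{eq:upper} and \eqref{eq:lower} show that $|s_m|^{1/m}$ tends to $q^{-\sigma_k}$ when $l\to\infty$. The $\sigma_k$ are distinct, so this proves (1).

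For (2) we consider
\[
G(T):=\sum_{m>0,\ p\mid m}s_mT^m.
\]
By \eqref{eq:upper} and the limits that we just found, its radius of convergence is $q^\sigma$. Let $Z$ be the set of singular points of $G$ on the circle $|T|=q^\sigma$. This set is closed and non-empty. For $k\geq1$, let $G_k$ be the part of $G$ with $pP^k\mid m$. By \eqref{eq:upper}, the series $G-G_k$ converges on the larger disc $|T|<q^{\sigma_{k-1}}$. So $Z$ is also the set of singular points of $G_k$ on the circle, and hence it is invariant under multiplication by the $pP^k$-th roots of unity. Since $k$ is arbitrary, $Z$ is the whole circle.

Put $F(T)=\sum_{m>0}s_mT^m$, so that $G(T)=\frac1p\sum_{\zeta^p=1}F(\zeta T)$. If $\sum e_mT^m$ were meromorphic on $\CC$, or satisfied a non-trivial linear differential equation over $\CC(T)$, then the same would be true for $F$ and for $G$. In both cases $Z$ would be finite. This contradiction proves (2).
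\end{proof}

\section{Proof of the Main Theorem \ref{main2}}\label{sec:main2}

For $n,n'\in\NN$, we write $n\mid_pn'$ if $n'=p^sn$ for some $s\in\NN$. Pheidas proved in \cite{Pheidas} that the graph of multiplication is defined by a positive existential formula in the structure $(\NN;0,1,+,\mid_p)$. Combined with the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Mat}), this gives the following result.

\begin{thm}[\cite{Pheidas}, \cite{Mat}]\label{pheidas}
Every recursively enumerable subset of $\NN$ is defined by a positive existential formula in $(\NN;0,1,+,\mid_p)$.
\end{thm}

We will translate such formulas into congruences that exponential sums can detect.

\begin{defn}
An \emph{admissible expression} in the variables $\mathbf{n}=(n_1,\ldots,n_s)\in\NN^s$ and $x\in\cO^u$ is an expression
\[
G=g(x)+g_0(x)t^{-1}+g_1(x)t^{-n_1}+\cdots+g_s(x)t^{-n_s},
\]
with $g,g_0,\ldots,g_s\in\ZZ[x]$. We call a set $X\subset\NN^v$ \emph{representable} if there exist admissible expressions $G_1,\ldots,G_l$, with $s\geq v$, such that for every power $q$ of $p$, the set $X$ is the projection to the first $v$ coordinates of
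\[
\{(\mathbf{n},x)\in\NN^s\times\cO^u\mid\ord G_j\geq1\text{ for }1\leq j\leq l\}.
\]
\end{defn}

\begin{lem}\label{repr}
Every set defined by a positive existential formula in $(\NN;0,1,+,\mid_p)$ is representable.
\end{lem}

\begin{proof}
Representable sets are clearly stable under intersections, projections and adding variables. Suppose that $X$ and $X'$ are represented by $(G_j)_j$ and $(G'_j)_j$, with disjoint auxiliary variables. Let $z$ be a new variable in $\cO$. Then the expressions $zG_j$ and $(1-z)G'_j$ represent $X\cup X'$. Indeed, one of $z$ and $1-z$ is always a unit, and conversely we can take $z\in\{0,1\}$. So it is enough to treat the basic relations.

The relations $n_1=0$, $n_1=1$ and $n_1=n_2$ are represented by $t^{-n_1}-1$, $t^{-n_1}-t^{-1}$ and $t^{-n_1}-t^{-n_2}$, respectively. The relation $n_1+n_2=n_3$ is represented by the three expressions
\[
x_1t^{-n_1}-1,\qquad x_2t^{-n_2}-1,\qquad x_1x_2t^{-n_3}-1.
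\]
It follows that $n_1\leq n_2$ and $n_2=pn_1$ are representable.

For the relation $\mid_p$ we follow \cite{Pheidas}. Consider the additive group
\[
H:=\{w^p-w\mid w\in K\}+t\cO.
\]
For $n\geq1$, let $n^*$ be the largest divisor of $n$ prime to $p$, and put $0^*=0$. Then $t^{-n}\equiv t^{-n^*}\bmod H$. If an element of $H$ has negative valuation, then this valuation is divisible by $p$. Hence $t^{-n_2}-t^{-n_1}\in H$ if and only if $n_1^*=n_2^*$. Every $w\in K$ has the form $xt^{-n_3}$, with $x\in\cO$ and $n_3\in\NN$. Therefore $n_1\mid_pn_2$ holds if and only if $n_1\leq n_2$ and there exist $n_3,n_4\in\NN$ and $x\in\cO$, such that $n_4=pn_3$ and
\[
\ord\big(x^pt^{-n_4}-xt^{-n_3}-t^{-n_2}+t^{-n_1}\big)\geq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem \ref{main2}]
By Theorem \ref{pheidas} and Lemma \ref{repr}, the set $W$ is represented by admissible expressions $G_1,\ldots,G_l$. We take new variables $y_1,\ldots,y_l$, and we define $f_1,\ldots,f_{s+2}\in\ZZ[x,y]$ by collecting coefficients in the formal identity
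\[
\sum_{j=1}^ly_jG_j=f_1+f_2t^{-1}+f_3t^{-n_1}+\cdots+f_{s+2}t^{-n_s}.
\]
Let $\mathbf{m}=(1,2,n_1+1,\ldots,n_s+1)$. Integrating over $y$ and using \eqref{eq:orth}, we find that
\[
E_{\mathbf{m},q}(f_1,\ldots,f_{s+2})=\vol\{x\in\cO^u\mid\ord G_j\geq1\text{ for }1\leq j\leq l\}.
\]
The set on the right is open, so its volume is non-zero exactly when it is non-empty. This proves the formula for $W$. The last statement follows by taking for $W$ a set that is not recursive.
\end{proof}

\section{The homogeneous version of Question \ref{question}}\label{sec:positive}

In this section we will prove Theorem \ref{positive}. In both parts we will replace the power $t^m$ by a power of a new variable $u$, of which only the valuation is prescribed. After that, the following lemma will apply.

\begin{lem}\label{family}
Assume $(\mathrm{P}_q)$. Let $G\in\cO[x_1,\ldots,x_n,u]$ and let $D,e$ be positive integers. Then the series
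\[
\sum_{k\geq0}\vol\{(x,u)\in\cO^{n+1}\mid\ord u=k,\ \ord G(x,u)\geq Dk+e\}\,T^k
\]
is rational.
\end{lem}

\begin{proof}
The coefficient of $T^k$ equals
\[
\vol\{G\equiv t^eu^D\equiv0\bmod t^{Dk+e}\}-\vol\{G\equiv t^{e-1}u^D\equiv0\bmod t^{Dk+e}\}.
\]
The coefficients of a rational series along an arithmetic progression again form a rational series, so the lemma follows from $(\mathrm{P}_q)$.
\end{proof}

\subsection{Homogeneous polynomials}
We will first express the condition $\psi(c)=1$ by a congruence. Let $\Lambda:K\to K$ be the Cartier operator
\[
\Lambda\Big(\sum z_it^i\Big):=\sum z_{pi}^{1/p}t^i.
\]
If $z=\sum_{i=0}^{p-1}t^iw_i^p$, then $\Lambda(z)=w_0$. So $z-\Lambda(z)$ is the additive polynomial $w_0^p-w_0+tw_1^p+\cdots+t^{p-1}w_{p-1}^p$ from \cite{Kuhlmann}.

\begin{lem}\label{cartier}
Let $M\in\NN$. The endomorphism $1-\Lambda$ of the finite group $t^{-M}\cO/t\cO$ has a kernel of order $p$, and its image is the kernel of $\psi$.
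\end{lem}

\begin{proof}
If $\ord z<0$, then $\ord\Lambda(z)>\ord z$. So an element of the kernel is represented by a constant $c\in\FF_q$ with $c=c^{1/p}$, and the kernel is $\FF_p$. The image therefore has index $p$. It is contained in the kernel of $\psi$, because $\psi(\Lambda(z))=\psi(z)$, and this kernel also has index $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive} (1)]
Assume $(\mathrm{P}_q)$ and let $f$ be homogeneous of degree $d\geq1$. For $c\in\FF_q$, we put
\[
V_m(c):=\vol\{x\in\cO^n\mid\psi(t^{-m}f(x))=\chi(c)\}.
\]
Then $S_m(f)=\frac pq\sum_{c\in\FF_q}\chi(c)V_m(c)$. So it is enough to show that $\sum_{k\geq1}V_{dk-j}(c)T^k$ is rational, for each $c$ and each $0\leq j<d$.

Let $m=dk-j$ and $\ord u=k$. By homogeneity, $t^ju^{-d}f(x)=t^{-m}f(t^ku^{-1}x)$. Since $t^ku^{-1}$ is a unit, $V_m(c)$ is the volume of the set of $x$ with $\psi(t^ju^{-d}f(x)-c)=1$. The map
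\[
(w_0,\ldots,w_{p-1})\mapsto z=\sum_{i=0}^{p-1}t^i(w_iu^{-d})^p
\]
is an isomorphism of compact groups from $\cO^p$ to $t^{-pdk}\cO$. Hence the class of $z$ is uniformly distributed over the $q^{pdk+1}$ elements of $t^{-pdk}\cO/t\cO$. We consider the polynomial
\[
G(x,w,u):=\sum_{i=0}^{p-1}t^iw_i^p-u^{(p-1)d}\big(w_0+t^jf(x)\big)+cu^{pd},
\]
which satisfies
\[
u^{-pd}G=z-\Lambda(z)-\big(t^ju^{-d}f(x)-c\big).
\]
By Lemma \ref{cartier}, we obtain
\[
\vol\{(x,w,u)\mid\ord u=k,\ \ord G\geq pdk+1\}=(1-q^{-1})q^{-k}\cdot pq^{-pdk-1}\cdot V_{dk-j}(c).
\]
The required rationality now follows from Lemma \ref{family}.

Conversely, let $g_1,\ldots,g_s\in\cO[x]$ and let $G_i(x_0,x)=x_0^Dg_i(x/x_0)$, where $D\geq1$ is at least the degree of each $g_i$. The polynomials
\[
f_1=\sum_iy_iG_i(x_0,x)\qquad\text{and}\qquad f_2=\sum_iy_iG_i(tx_0,x)
\]
are homogeneous. Integrating over $y$, we see that $E_{m,q}(f_1)-q^{-1}E_{m,q}(f_2)$ is the volume of the set where $x_0$ is a unit and all $G_i$ vanish modulo $t^m$. This volume equals
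\[
(1-q^{-1})\vol\{x\in\cO^n\mid g_1(x)\equiv\cdots\equiv g_s(x)\equiv0\bmod t^m\}.
\]
So rationality for $f_1$ and $f_2$ implies $(\mathrm{P}_q)$.
\end{proof}

\subsection{Exponents prime to $p$}
For a polynomial with constant coefficients, the automorphisms of $\cO$ can take over the role of homogeneity. We write $\theta=t\,\frac{d}{dt}$.

\begin{lem}\label{unif}
Let $f\in\FF_q[x_1,\ldots,x_n]$ and let $m\geq1$ be prime to $p$. Then
\[
S_m(f)=\sum_{c\in\FF_q}\chi(c/m)\vol\{x\in\cO^n\mid\theta(f(x))\equiv ct^m\bmod t^{m+1}\}.
\]
\end{lem}

\begin{proof}
Let $h\in\cO$. Since $p\nmid m$, there exists a uniformiser $\tau$ with $\tau^{-m}=t^{-m}(1+th)$. Let $\rho$ be the continuous $\FF_q$-automorphism of $K$ that sends $t$ to $\tau$. It preserves the Haar measure on $\cO^n$, and $\rho(f(x))=f(\rho x)$. The residue of a differential form does not depend on the uniformiser (\cite{Serre}, Chapter II). Hence the coefficient of $t^m$ in $f(x)$ equals
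\[
\frac1m\res\big(t^{-m}\,d(f(x))\big)=\frac1m\res\big(\tau^{-m}\,d(f(\rho x))\big).
\]
It follows that
\[
S_m(f)=\int_{\cO^n}\psi\big(m^{-1}t^{-m}(1+th)\,\theta(f(x))\big)|dx|.
\]
We average over $h$. By \eqref{eq:orth}, only those $x$ remain for which $\ord\theta(f(x))\geq m$, and this gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive} (2)]
Since $E_{m+1,q}(f)=S_m(f)$, we have to show that $\sum_{p\nmid m}S_m(f)T^m$ is rational. We substitute $x_l=\sum_{i=0}^{p-1}t^iw_{il}^p$, for $1\leq l\leq n$. This is an isomorphism of compact groups from $\cO^{pn}$ to $\cO^n$, so it preserves volumes. Because $\theta(x_l)=\sum_iit^iw_{il}^p$, there exists a polynomial $g$ over $\FF_q[t]$ such that $\theta(f(x))=g(w)$.

Put $D=p(q-1)$ and write $m=Dk+j$, with $0<j<D$ and $p\nmid j$. If $\ord u=k$, then $t^ju^D\equiv t^m\bmod t^{m+1}$. By Lemma \ref{unif}, the number $(1-q^{-1})q^{-k}S_{Dk+j}(f)$ is therefore equal to
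\[
\sum_{c\in\FF_q}\chi(c/j)\vol\{(w,u)\mid\ord u=k,\ \ord(g(w)-ct^ju^D)\geq Dk+j+1\}.
\]
We conclude by applying Lemma \ref{family} for each $c$ and each $j$.
\end{proof}

\end{document}
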